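\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\title[Cuspidal twists of the Shintani zeta function]{A short proof of the continuation of cusp form twisted Shintani zeta functions over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
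\begin{document}
\begin{abstract}
Lee and Takloo-Bighash proved that the adelic zeta integral of binary cubic forms, twisted by a cusp form on $\GL_2$ over a number field, continues meromorphically to $\C$ with no poles in $\Re s>1/4$, and they factored its singular part. We give a short proof of their full theorem. The local analysis is replaced by one recursion, which comes from the Casimir operator at the infinite places and from the Jacquet module at the finite places.
\end{abstract}
\maketitle

\section{Setting and the main theorem}\label{sec:statement}

\subsection{The twisted zeta integrals}
Fix a number field $k$ with adele ring $\A$. The group $G=\GL_2$ acts on the space $V$ of binary cubic forms $x(u,v)=x_1u^3+x_2u^2v+x_3uv^2+x_4v^3$ through the representation
\[
 (\rho(g)x)(u,v)=\det(g)^{-1}x\bigl((u,v)g\bigr).
\]
We usually write $gx$ for $\rho(g)x$. Scalar matrices act as scalars, and $\det\rho(g)=(\det g)^2$. The forms with a repeated factor make up a hypersurface $S$, with complement $V'$.

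Let $\pi$ be an irreducible cuspidal automorphic representation of $G_\A$ with unitary central character $\omega$. Take a smooth form $\varphi\in\pi$ that is finite under the standard maximal compact subgroup $U_\A=\prod_vU_v$, and any Schwartz--Bruhat function $\Phi\in\cS(V_\A)$. The integrals to be continued are
\begin{align*}
 Z(s,\Phi,\varphi)&=\int_{G_\A/G_k}|\det g|^s\varphi(g^{-1})\sum_{x\in V'_k}\Phi(gx)\,dg,\\
 J(s,\Phi,\varphi)&=\int_{\substack{G_\A/G_k\\|\det g|\le1}}|\det g|^s\varphi(g^{-1})\sum_{x\in S_k}\Phi(gx)\,dg.
\end{align*}

Write $n(c)=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ and $a(t_1,t_2)=\left(\begin{smallmatrix}t_1&0\\0&t_2\end{smallmatrix}\right)$, and let $\psi$ be a nontrivial character of $\A/k$. The lower Whittaker function of $\varphi$ is
\[
 W_\varphi(g)=\int_{\A/k}\varphi(n(c)g)\psi(c)\,dc.
\]
To such a function $W$ and to $F\in\cS(\A^2)$ we attach
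\[
 \cZ(F,W;u_1,u_2)=\int_{(\A^\times)^2}F(x,y)W(a(1,xy))\,\omega(x^2y)^{-1}|x|^{u_1}|y|^{u_2}\,d^\times x\,d^\times y.
\]
Finally, let $S_0$ be any finite set of places that contains the infinite ones and outside which the data are unramified. By this we mean that $\Phi=\Phi_{S_0}\otimes\bigotimes_{v\notin S_0}\one_{\OO_v^4}$, and that for $v\notin S_0$ the character $\psi_v$ has conductor $\OO_v$ and $U_v$ fixes $\varphi$. Partial $L$-functions $L^{S_0}$ omit the factors in $S_0$.

\begin{theorem}[Lee--Takloo-Bighash {\cite[Theorem~1.2]{LT}}]\label{thm:main}
The integrals $Z$ and $J$ converge absolutely for $\Re s>2$. They extend uniquely to meromorphic functions on $\C$ with no poles in $\Re s>1/4$. Moreover, there are entire functions $E$ and $\Xi$, and finitely many $F_j\in\cS(\A^2)$ and lower Whittaker functions $W_j$ of $\pi$, such that
\begin{equation}\label{eq:main}
 J(s,\Phi,\varphi)=\tfrac12\sum_jA_j(s)-E(s),\qquad
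 Z(s,\Phi,\varphi)=\Xi(s)-\tfrac12\sum_jA_j(s).
\end{equation}
Here $A_j(s)=\cZ(F_j,W_j;3s-1,s)$, and
\begin{equation}\label{eq:factor}
 A_j(s)=\frac{L^{S_0}(3s-\frac12,\pi\otimes\omega^{-2})\,L^{S_0}(s+\frac12,\pi\otimes\omega^{-1})}{L^{S_0}(4s,\omega^{-2})}\,\cH_{S_0,j}(s),
\end{equation}
where $\cH_{S_0,j}$ is meromorphic on $\C$ and holomorphic for $\Re s>13/64$.
\end{theorem}

\begin{remark}
In \cite{LT} the central character is first normalized by passing to $\varphi_0=|\det|^{-ir}\varphi$ for a suitable $r\in\R$. We need no normalization. Since $|\det g|^s\varphi(g^{-1})=|\det g|^{s-ir}\varphi_0(g^{-1})$, the shifted formulas of \cite{LT} are Theorem~\ref{thm:main} applied to $\varphi_0$.
\end{remark}

\subsection{Overview}
The untwisted zeta functions go back to Shintani \cite{Shintani}, and their adelic form to Wright \cite{Wright}. Hough \cite{Hough} twisted them by Maass cusp forms over $\mathbb Q$ and reached the half-plane that corresponds to $\Re s>1/4$. The general theorem is due to Lee and Takloo-Bighash \cite{LT}. Eisenstein twists are treated by Hough--Lee \cite{HL} and in the sequel \cite{LT2}, which builds on the analytic lemmas of \cite{LT}.

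Most of the work in \cite{LT} goes into continuing $\cH_{S_0,j}$. At a finite place, an asymptotic expansion of the Whittaker function is summed over four regions. At an infinite place, the integral is cut into two sectors, and each is treated by two successive Taylor expansions with remainder estimates. The places are then combined by a tensor product theorem for meromorphic families of distributions, proved with Hermite expansions.

We replace all three arguments by one recursion, analogous to $s\Gamma(s)=\Gamma(s+1)$. Instead of fixing a Whittaker function, we work with the span of all the integrands $F(x,y)W(a(1,xy))$. For each local coordinate, a translation-invariant operator carries this space into functions that vanish to higher order in that coordinate (Lemma~\ref{lem:shift}). On Mellin transforms the operator is multiplication by an entire function, so the half-plane of convergence can be moved to the left indefinitely. This uses no asymptotic expansion and no continuity in $F$, and $F$ need not be a product of local functions.

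The global argument is also shorter. One pointwise inequality (Lemma~\ref{lem:theta}) gives every theta estimate. Poisson summation is used only to show that the integral formed with all of $V_k$ is entire. The dual singular integral and the involution of $G$ used in \cite{LT} are then unnecessary.

Several ingredients are borrowed. The singular orbits are described in \cite{Wright}. The unfolding and the unramified computation are those of \cite[Propositions~3.2 and~5.3]{LT}, which develop calculations in \cite{Hough}; we prove them again here. The Poisson argument follows Tate \cite{Tate} and Godement--Jacquet \cite{GJ}. Continuation by a differential recursion is the method of Bernstein \cite{Bernstein}, and Li \cite{Li} applies $b$-functions to generalized zeta integrals on real prehomogeneous spaces. Our use of the Casimir operator is the simplest case of the principle of Casselman--Osborne \cite{CO}. The same principle lies behind expansions of Whittaker functions such as those in \cite[\S4]{JS}, which we do not use.

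Section~\ref{sec:radial} reduces $J$ to one orbit, and Section~\ref{sec:unfold} unfolds that orbit. The recursion is in Section~\ref{sec:local} and the Euler product in Section~\ref{sec:euler}. Section~\ref{sec:poisson} passes from $J$ to $Z$. The quoted results are standard facts about $\GL_2$ and its $L$-functions, stated in \S\ref{subsec:theta}, \S\ref{subsec:facts} and \S\ref{subsec:global}.

\section*{Notation}

Absolute values are normalized, so $|t|_v=t\bar t$ at a complex place, and $|\cdot|$ on ideles is their product. At a finite place, $\varpi_v$ is a uniformizer and $q_v=|\varpi_v|_v^{-1}$. Let $n_k=[k:\mathbb Q]$. For $z>0$, the idele $\underline z$ equals $z^{1/n_k}$ at the infinite places and $1$ elsewhere; thus $|\underline z|=z$.

Additive measures are self-dual for $\psi$. The measure on $\A^\times$ is a product of local Haar measures that give each $\OO_v^\times$ volume one. Discrete groups carry counting measure, and $U_\A$ has volume one. As in \cite{LT}, the Haar measure on $G_\A$ is
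\begin{equation}\label{eq:haar}
 dg=\tfrac12\,du\,dc\,d^\times t_1\,d^\times t_2,\qquad g=u\,n(c)\,a(t_1,t_2).
\end{equation}
Each $g\in G_\A$ is uniquely $\underline zh$ with $h\in G_\A^1=\{h:|\det h|=1\}$, and then $|\det g|=z^2$. We define $dh$ by $dg=\frac{dz}z\,dh$.

\section{The radial estimate and the singular orbits}\label{sec:radial}

\subsection{A pointwise theta bound}\label{subsec:theta}
We use two standard facts about cusp forms; see \cite[\S10]{JL} and \cite[Theorem~A]{MS}.
\begin{enumerate}
\item[(C1)] The quotient $G_\A^1/G_k$ has finite volume, and $\int_{G_\A^1/G_k}\varphi(h^{-1})\,dh=0$.
\item[(C2)] There is a compact $\Omega\subset G_\A^1$ such that the sets $\Omega\,a(\underline\lambda,\underline\lambda^{-1})$, $\lambda\ge1$, cover $G_\A^1/G_k$. On them $\varphi(h^{-1})\ll_B\lambda^{-B}$ for every $B>0$.
\end{enumerate}

\begin{lemma}\label{lem:theta}
Let $r:G\to\GL(V)$ be any algebraic representation over $k$, let $\Psi\in\cS(V_\A)$, and let $N>4$. Uniformly for $h\in G_\A^1$ and $z>0$,
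\[
 |\varphi(h^{-1})|\sum_{0\ne x\in V_k}|\Psi(\underline z\,r(h)x)|\ll z^{-N}.
\]
\end{lemma}

\begin{proof}
The left side is right $G_k$-invariant, so take $h\in\Omega\,a(\underline\lambda,\underline\lambda^{-1})$. The finite part of $h$ stays in a compact set, and $\Psi$ is compactly supported in the finite variables. Hence all contributing $x$ lie in one lattice $\Lambda\subset V_k\otimes_{\mathbb Q}\R\simeq\R^{4n_k}$, independent of $h$ and $z$.

The entries of $r(a(t,t^{-1}))$ are Laurent polynomials in $t$, so $\|r(h_\infty)x\|\gg\lambda^{-C}\|x\|$ for some constant $C$. Since $\Psi(y)\ll\|y_\infty\|^{-n_kN}$, the sum is
\[
 \ll z^{-N}\lambda^{Cn_kN}\sum_{0\ne x\in\Lambda}\|x\|^{-n_kN}.
\]
This series converges because $N>4$, and (C2) absorbs the power of $\lambda$.
\end{proof}

For $Y\in\{V,V',S\}$ put
\[
 R_Y(z)=\omega(\underline z)^{-1}\int_{G_\A^1/G_k}\varphi(h^{-1})\sum_{x\in Y_k}\Phi(\underline zhx)\,dh.
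\]
By (C1) the term $x=0$ contributes nothing, so the lemma gives
\begin{equation}\label{eq:R}
 R_Y(z)\ll_Nz^{-N}\qquad(z>0,\ N>4).
\end{equation}
Let $\Re s>2$. Apply the lemma with $4<N<2\Re s$ for $z\le1$, and with $N>2\Re s$ for $z\ge1$. It shows that $Z$, $J$ and
\[
 M(s)=\int_{G_\A/G_k}|\det g|^s\varphi(g^{-1})\sum_{0\ne x\in S_k}\Phi(gx)\,dg
\]
converge, even with absolute values inside the sums. (The term $x=0$ of $J$ is integrable because $\varphi$ is bounded and $z\le1$.) In the coordinates $g=\underline zh$,
\begin{equation}\label{eq:radial}
 Z(s,\Phi,\varphi)=\int_0^\infty R_{V'}(z)z^{2s}\,\frac{dz}z,\qquad
 M(s)=\int_0^\infty R_S(z)z^{2s}\,\frac{dz}z,
\end{equation}
and
\begin{equation}\label{eq:JME}
 J(s,\Phi,\varphi)=M(s)-E(s),\qquad E(s)=\int_1^\infty R_S(z)z^{2s}\,\frac{dz}z.
\end{equation}
By \eqref{eq:R}, the function $E$ is entire.

\subsection{Reduction to the double-root orbit}
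A repeated factor of a nonzero cubic over $k$ is defined over $k$. So $S_k\setminus\{0\}$ consists of the two $G_k$-orbits of $p_1=v^3=(0,0,0,1)$ and $p_2=uv^2=(0,0,1,0)$. A matrix fixing $p_1$ is lower triangular, and a matrix fixing $p_2$ is diagonal. It follows that the stabilizers in $G_k$ are
\[
 H_1=\{n(c)a(t^2,t):c\in k,\ t\in k^\times\},\qquad H_2=\{a(t,1):t\in k^\times\}.
\]

\begin{proposition}\label{prop:orbit}
For $\Re s>2$,
\[
 M(s)=\int_{G_\A/H_2}|\det g|^s\varphi(g^{-1})\Phi(gp_2)\,dg.
\]
\end{proposition}

\begin{proof}
By absolute convergence, $M(s)$ is the sum of this integral and the analogous one for $(H_1,p_1)$. In the latter, $|\det g|^s\Phi(gp_1)$ is right invariant under the closed subgroup $n(\A)H_1$, which is unimodular by the product formula. Integrating first over $n(\A)H_1/H_1\simeq\A/k$ produces the factor $\int_{\A/k}\varphi(n(-c)g^{-1})\,dc$. This is zero because $\varphi$ is cuspidal.
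\end{proof}

\section{The Whittaker unfolding}\label{sec:unfold}

\subsection{Standard facts on Whittaker functions}\label{subsec:facts}
We have $W_\varphi(n(c)g)=\psi(-c)W_\varphi(g)$, and the Fourier expansion of $\varphi$ reads
\begin{equation}\label{eq:fourier}
 \varphi(g)=\sum_{\gamma\in H_2}W_\varphi(\gamma g).
\end{equation}
Let $\cW_v$ be the space of $U_v$-finite vectors in the lower Whittaker model of $\pi_v$. If a $U_\A$-finite form in $\pi$ is fixed by $U_v$ for all $v\notin S_0$, then its Whittaker function is a finite sum of products
\begin{equation}\label{eq:product}
 \prod_{v\in S_0}W_v\prod_{v\notin S_0}W_v^\circ,
\end{equation}
where $W_v\in\cW_v$ and $W_v^\circ$ is the spherical vector with $W_v^\circ(1)=1$. For these facts see \cite[\S\S9--11]{JL}.

Let $\cK_v$ be the space of functions $\kappa(t)=W(a(1,t))$ on $k_v^\times$, with $W\in\cW_v$. Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ turns lower Whittaker functions of $\pi_v$ into upper ones, and $a(1,t)$ into $a(t,1)$. Thus $\cK_v$ is the usual Kirillov model, and it has the following properties.
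\begin{enumerate}
\item[(K1)] Each $\kappa\in\cK_v$ decays faster than any power of $|t|_v$ at infinity, and is $O_\epsilon(|t|_v^{1/2-\theta-\epsilon})$ near $0$. Here $\theta$ is any exponent towards the Ramanujan conjecture; see \cite[Proposition~3.2.3]{MV} and \cite[\S2.2]{Wu}. By \cite[Theorem~1]{BB} we may take $\theta=7/64$ at every place. Therefore
\[
 \kappa(t)\ll_{\kappa,\tau}|t|_v^\tau\quad\text{on all of }k_v^\times,\quad\text{for every real }\tau<25/64.
\]
\item[(K2)] If $v$ is finite, then $\cK_v$ is stable under multiplicative translation, and the functions that vanish near $0$ form a subspace of finite codimension \cite[\S1, Theorem~1]{Godement}.
\item[(K3)] Let $v\notin S_0$, and let $\alpha,\beta$ be the Satake parameters of $\pi_v$. Then $\alpha\beta=\omega_v(\varpi_v)$ and $|\alpha|,|\beta|\le q_v^{1/2}$. By \cite{ShintaniW},
\[
 W_v^\circ(a(1,\varpi_v^l))=q_v^{-l/2}h_l,\qquad h_l=\sum_{i=0}^l\alpha^i\beta^{l-i},
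\]
with $h_l=0$ for $l<0$.
\end{enumerate}

\subsection{Unfolding}
Let $\varphi_j$ run through a basis of the finite-dimensional span of the $U_\A$-translates of $\varphi$. There are continuous functions $c_j$ on $U_\A$ with $\varphi(gu^{-1})=\sum_jc_j(u)\varphi_j(g)$. Set $W_j=W_{\varphi_j}$ and
\begin{equation}\label{eq:F}
 F_j(x,y)=\int_\A\int_{U_\A}c_j(u)\,\Phi\bigl(u(0,0,x,b)\bigr)\psi(by)\,du\,db.
\end{equation}
Then $F_j\in\cS(\A^2)$, since it arises from $\Phi$ by a compact average, a restriction to a subspace and a partial Fourier transform. These are the pairs $(F_j,W_j)$ of \cite{LT}.

\begin{proposition}\label{prop:unfold}
For $\Re s>2$, the integrals $A_j(s)=\cZ(F_j,W_j;3s-1,s)$ converge absolutely, and $M(s)=\frac12\sum_jA_j(s)$.
\end{proposition}

\begin{proof}
We compute first and check convergence afterwards. Inserting \eqref{eq:fourier} in Proposition~\ref{prop:orbit} gives
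\begin{equation}\label{eq:unfolded}
 M(s)=\int_{G_\A}|\det g|^sW_\varphi(g^{-1})\Phi(gp_2)\,dg.
\end{equation}
Write $g=u\,n(b/x)\,a(x^2y,x)$ with $b\in\A$ and $x,y\in\A^\times$. Then
\[
 dg=\tfrac12|x|^{-1}\,du\,db\,d^\times x\,d^\times y,\qquad
 |\det g|=|x^3y|,\qquad gp_2=u(0,0,x,b),
\]
the first formula coming from \eqref{eq:haar}. Also $g^{-1}=(x^2y)^{-1}n(-by)\,a(1,xy)\,u^{-1}$, so
\[
 W_\varphi(g^{-1})=\omega(x^2y)^{-1}\psi(by)\sum_jc_j(u)W_j(a(1,xy)).
\]
Integration over $u$ and $b$ now turns \eqref{eq:unfolded} into $\frac12\sum_jA_j(s)$.

For convergence, let $\sigma=\Re s$ and $\Phi^\sharp(x)=\int_\A\int_{U_\A}|\Phi(u(0,0,x,b))|\,du\,db$. After the substitution $t=xy$, the integral of the absolute value of the $j$th term is at most a constant times
\[
 \int_{\A^\times}\Phi^\sharp(x)|x|^{2\sigma-1}\,d^\times x\ \cdot\int_{\A^\times}|W_j(a(1,t))|\,|t|^\sigma\,d^\times t.
\]
The function $\Phi^\sharp$ is bounded, has compact support in the finite adeles, and decays rapidly at the infinite places. So the first factor converges by comparison with $\zeta_k(2\sigma-1)$. By \eqref{eq:product}, the second is bounded by a finite sum of products of local integrals. Each local integral is finite by (K1), and for $v\notin S_0$ it is at most $(1-q_v^{-\sigma})^{-2}$ by (K3). Both factors are thus finite, and Fubini's theorem justifies the computation.
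\end{proof}

\section{Local meromorphic continuation}\label{sec:local}

Put $k_{S_0}=\prod_{v\in S_0}k_v$ and $T=(k_{S_0}^\times)^2$. We call the variables $x_v$ and $y_v$, for $v\in S_0$, the \emph{coordinates} of $T$. Let $\cC$ be the linear span of the functions on $T$ of the form
\begin{equation}\label{eq:C}
 f(x,y)=F(x,y)\prod_{v\in S_0}\kappa_v(x_vy_v),\qquad F\in\cS(k_{S_0}^2),\quad\kappa_v\in\cK_v.
\end{equation}

\subsection{Raising the order of vanishing}
To a variable $t\in k_v^\times$ we attach an operator $D_t$ and a quasi-character $\langle t\rangle$:
\[
 \begin{aligned}
 D_tf(t)&=t\,\frac{\partial f}{\partial t}(t),&\qquad\langle t\rangle&=t&&\text{if }k_v=\R\text{ or }\C,\\
 D_tf(t)&=f(\varpi_vt),&\langle t\rangle&=|t|_v&&\text{if }v\text{ is finite}.
 \end{aligned}
\]
Derivatives in a complex variable are Wirtinger derivatives, so that $\partial\bar t/\partial t=0$. In every case the modulus of $\langle t\rangle$ is $|t|_v$ or $|t|_v^{1/2}$.

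\begin{lemma}\label{lem:shift}
For each coordinate $\xi$ we have $D_\xi\,\cC\subset\cC$, and there is a nonzero polynomial $P$ such that
\[
 P(D_\xi)\,\cC\subset\langle\xi\rangle\,\cC.
\]
\end{lemma}

\begin{proof}
By symmetry let $\xi=x_v$. Take $f$ as in \eqref{eq:C}. The Kirillov factors at the other places do not involve $\xi$, so we suppress them and write $f=F\cdot\kappa(x_vy_v)$. Note that $D_\xi[\kappa(x_vy_v)]=(D_t\kappa)(x_vy_v)$.

\medskip
\noindent\emph{The nonarchimedean case.}
We have $D_\xi f=(D_\xi F)\cdot(D_t\kappa)(x_vy_v)\in\cC$. Let $P$ be the characteristic polynomial of $D_t$ on the finite-dimensional quotient of $\cK_v$ given by (K2). Then $P(D_t)\kappa$ vanishes near $0$. For small $|\xi|_v$ the function $F$ does not depend on $\xi$, so there
\[
 P(D_\xi)f=F\cdot(P(D_t)\kappa)(x_vy_v).
\]
As $y_v$ is bounded on the support of $F$, there is a $\delta>0$ such that $P(D_\xi)f=0$ whenever $|\xi|_v<\delta$. The function $|\xi|_v^{-1}\one_{|\xi|_v\ge\delta}$ is locally constant on $k_v$, so multiplication by it preserves $\cC$. Hence $|\xi|_v^{-1}P(D_\xi)f\in\cC$.

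\medskip
\noindent\emph{The archimedean case.}
For the matrix units $e_{ij}$, define operators on $\cW_v$ by
\[
 \partial_{ij}W(g)=\frac{\partial}{\partial\epsilon}W\bigl(g(1+\epsilon e_{ij})\bigr)\Big|_{\epsilon=0}\qquad(\epsilon\in k_v).
\]
They come from the complexified Lie algebra of $G(k_v)$ and satisfy the commutation relations of the $e_{ij}$. The operator $\partial_{11}+\partial_{22}$ and the Casimir operator
\begin{equation}\label{eq:casimir}
 \sum_{i,j}\partial_{ij}\partial_{ji}=\partial_{11}^2+\partial_{22}^2+\partial_{11}-\partial_{22}+2\,\partial_{21}\partial_{12}
\end{equation}
commute with right translation by $G(k_v)$. Since $\pi_v$ is irreducible, they act on $\cW_v$ by scalars $\mu$ and $\nu$.

Now restrict to the matrices $a(1,t)$. Then $\partial_{22}$ becomes $D_t$, which therefore preserves $\cK_v$, and $\partial_{11}$ becomes $\mu-D_t$. Because $W(a(1,t)n(\epsilon))=\psi_v(-t\epsilon)W(a(1,t))$, the operator $\partial_{21}$ becomes multiplication by $ct$ for a constant $c$. Put
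\[
 P(X)=(\mu-X)^2+X^2+\mu-2X-\nu.
\]
For $\kappa(t)=W(a(1,t))$, the identity \eqref{eq:casimir} says that
\begin{equation}\label{eq:ode}
 P(D_t)\kappa(t)=t\,\kappa_1(t),\qquad\text{where }\kappa_1(t)=-2c\,(\partial_{12}W)(a(1,t))\text{ lies in }\cK_v.
\end{equation}

The Leibniz rule gives $D_\xi f\in\cC$. Together with \eqref{eq:ode}, it also shows that $P(D_\xi)f$ is $\xi\cdot(y_vF)\cdot\kappa_1(x_vy_v)$ plus terms of the form $(D_\xi^iF)\cdot\kappa_2(x_vy_v)$, with $i\ge1$ and $\kappa_2\in\cK_v$. Each such $D_\xi^iF$ is $\xi$ times a Schwartz--Bruhat function. Hence $P(D_\xi)f\in\xi\,\cC$.
\end{proof}

\subsection{The recursion}
Let $\chi$ be any quasi-character of $T$. For a coordinate $\xi$ at the place $v$, let $\sigma_\xi(\chi)$ be the real exponent of $|\xi|_v$ in the modulus of $\chi$. For $s\in\C$ and $f\in\cC$, put
\[
 \chi_s(x,y)=\chi(x,y)\prod_{v\in S_0}|x_v^3y_v|_v^s,\qquad
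 \cM(f,\chi_s)=\int_Tf\,\chi_s\,d^\times x\,d^\times y.
\]

\begin{proposition}\label{prop:local}
The integral $\cM(f,\chi_s)$ converges absolutely, and is holomorphic in $s$, on the right half-plane defined by
\begin{equation}\label{eq:halfplane}
 \sigma_\xi(\chi_s)>-25/64\quad\text{for every coordinate }\xi.
\end{equation}
It extends to a meromorphic function on $\C$.
\end{proposition}

\begin{proof}
Step 1. Given a compact subset of \eqref{eq:halfplane}, choose $\tau<25/64$ so that all the numbers $\sigma_\xi(\chi_s)+\tau$ are positive on it. For $f$ as in \eqref{eq:C}, property (K1) gives
\[
 |f\chi_s|\ll|F|\prod_\xi|\xi|_v^{\sigma_\xi(\chi_s)+\tau}.
\]
The exponents are positive and $F$ is a Schwartz--Bruhat function. So the integral converges absolutely and locally uniformly, which proves the first assertion.

\medskip
Step 2. Fix a coordinate $\xi$. There is a nonconstant entire function $\ell$ such that, on \eqref{eq:halfplane},
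\begin{equation}\label{eq:parts}
 \cM(D_\xi f,\chi_s)=\ell(s)\,\cM(f,\chi_s)\qquad\text{for all }f\in\cC.
\end{equation}
At a finite place this is the substitution $\xi\mapsto\varpi_v^{-1}\xi$, and $\ell(s)$ is a nonzero multiple of $q_v^{3s}$ or $q_v^s$. At an infinite place, $D_\xi\chi_s=-\ell(s)\chi_s$ for a polynomial $\ell$ of degree one, and \eqref{eq:parts} says that $\int_TD_\xi(f\chi_s)=0$. This holds because $D_\xi$ is an invariant vector field and, by Step 1, both $f\chi_s$ and $D_\xi(f\chi_s)$ are integrable. (Integrate by parts in $\xi$ against a smooth cutoff $\eta(R^{-1}\log|\xi|_v)$ and let $R\to\infty$.)

By Lemma~\ref{lem:shift}, $P(D_\xi)f=\langle\xi\rangle f_1$ with $f_1\in\cC$. Hence
\begin{equation}\label{eq:recursion}
 P(\ell(s))\,\cM(f,\chi_s)=\cM\bigl(f_1,\langle\xi\rangle\chi_s\bigr),
\end{equation}
and the entire function $P(\ell(s))$ is not identically zero.

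\medskip
Step 3. The right side of \eqref{eq:recursion} is an integral of the same kind. Its exponent $\sigma_\xi$ has grown by at least $1/2$, and its other exponents are unchanged. Apply \eqref{eq:recursion} $m$ times in every coordinate. We obtain
\[
 b(s)\,\cM(f,\chi_s)=\cM(f^*,\chi^*_s),
\]
with $b$ entire and not identically zero, $f^*\in\cC$, and $\sigma_\xi(\chi^*)\ge\sigma_\xi(\chi)+m/2$ for all $\xi$. By Step 1, the right side is holomorphic on the half-plane \eqref{eq:halfplane} translated to the left by $m/6$. Since $m$ is arbitrary, the proposition follows.
\end{proof}

\section{The Euler factorization}\label{sec:euler}

\subsection{The places in $S_0$}
For $v\notin S_0$, the group $U_v$ fixes every $\varphi_j$ and preserves $\OO_v^4$, and $\one_{\OO_v}$ is its own Fourier transform. By \eqref{eq:product} and \eqref{eq:F}, there is therefore an $f_j\in\cC$ with
\begin{equation}\label{eq:split}
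 F_j(x,y)W_j(a(1,xy))=f_j(x_{S_0},y_{S_0})\prod_{v\notin S_0}\one_{\OO_v^2}(x_v,y_v)\,W_v^\circ(a(1,x_vy_v)).
\end{equation}
The factor of $A_j(s)$ at $S_0$ is
\[
 \cH_{S_0,j}(s)=\cM(f_j,\chi_s),\qquad\chi(x,y)=\prod_{v\in S_0}\omega_v(x_v^2y_v)^{-1}|x_v|_v^{-1}.
\]
The exponents of $\chi_s$ are $3\Re s-1$ and $\Re s$, so \eqref{eq:halfplane} is the half-plane $\Re s>13/64$. By Proposition~\ref{prop:local}, $\cH_{S_0,j}$ is holomorphic there and meromorphic on $\C$.

\subsection{The unramified places}
Let $v\notin S_0$. In the notation of (K3), put
\[
 c=\alpha\beta=\omega_v(\varpi_v),\qquad X=c^{-2}q_v^{-(3s-1/2)},\qquad Y=c^{-1}q_v^{-(s+1/2)}.
\]
The factor of $A_j(s)$ at $v$ is $\sum_{l,m\ge0}h_{l+m}X^lY^m$. From $(\alpha-\beta)h_l=\alpha^{l+1}-\beta^{l+1}$ we get the Hecke relation
\[
 h_{l+m}=h_lh_m-c\,h_{l-1}h_{m-1}\qquad(l,m\ge0),
\]
as a polynomial identity in $\alpha$ and $\beta$. For $\Re s>2$ the factor is therefore
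\begin{equation}\label{eq:unramified}
 \begin{aligned}
 &(1-cXY)\Bigl(\sum_{l\ge0}h_lX^l\Bigr)\Bigl(\sum_{m\ge0}h_mY^m\Bigr)\\
 &\qquad=\frac{L(3s-\frac12,\pi_v\otimes\omega_v^{-2})\,L(s+\frac12,\pi_v\otimes\omega_v^{-1})}{L(4s,\omega_v^{-2})}.
 \end{aligned}
\end{equation}

\subsection{The global product}\label{subsec:global}
For a unitary Hecke character $\eta$, the function $L^{S_0}(s,\pi\otimes\eta)$ is entire. Indeed, the completed $L$-function is entire \cite[Theorem~11.1]{JL}, and so are the reciprocals of the local factors. The function $L^{S_0}(s,\eta)$ is meromorphic on $\C$ and has no zeros in $\Re s>1$ \cite{Tate}.

\begin{proposition}\label{prop:A}
Formula \eqref{eq:factor} holds for $\Re s>2$. It continues $A_j$ to a meromorphic function on $\C$ with no poles in $\Re s>1/4$.
\end{proposition}

\begin{proof}
By \eqref{eq:split} and the absolute convergence in Proposition~\ref{prop:unfold}, $A_j(s)$ is $\cH_{S_0,j}(s)$ times the product of the factors \eqref{eq:unramified}. This is \eqref{eq:factor}. Every term in it is meromorphic on $\C$, and the numerator is entire. For $\Re s>1/4$ the denominator does not vanish, and $\cH_{S_0,j}$ is holomorphic since $13/64<1/4$.
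\end{proof}

\section{Poisson summation and the end of the proof}\label{sec:poisson}

\begin{lemma}\label{lem:entire}
The integral $\Xi(s)=\int_0^\infty R_V(z)z^{2s}\,\frac{dz}z$ converges for all $s$ and is entire.
\end{lemma}

\begin{proof}
Let $\widehat\Phi$ be the Fourier transform of $\Phi$ with respect to $\psi(x_1y_1+\dots+x_4y_4)$, and let $\rho^*(h)={}^t\!\rho(h)^{-1}$. For $h\in G_\A^1$, the map $\underline z\,\rho(h)$ multiplies volumes in $V_\A$ by $z^4$. So Poisson summation gives
\[
 \sum_{x\in V_k}\Phi(\underline z\,\rho(h)x)=z^{-4}\sum_{x\in V_k}\widehat\Phi\bigl(\underline z^{-1}\rho^*(h)x\bigr).
\]
Integrate against $\varphi(h^{-1})$. On the right, the term $x=0$ drops out by (C1), and Lemma~\ref{lem:theta} with $r=\rho^*$ bounds the rest. Thus $R_V(z)\ll_Nz^{N-4}$ for every $N>4$. Together with \eqref{eq:R}, this shows that $R_V$ decays faster than any power at both $0$ and $\infty$.
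\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Absolute convergence for $\Re s>2$ was shown in \S\ref{subsec:theta}. In that half-plane $J=M-E$ by \eqref{eq:JME}, and $Z=\Xi-M$ by \eqref{eq:radial}, because $R_V=R_{V'}+R_S$. Proposition~\ref{prop:unfold} turns these identities into \eqref{eq:main}. The functions $E$ and $\Xi$ are entire, so Proposition~\ref{prop:A} continues $J$ and $Z$ meromorphically to $\C$ with no poles in $\Re s>1/4$. The continuations are unique by the identity theorem. Formula \eqref{eq:factor} and the assertions about $\cH_{S_0,j}$ were proved in Section~\ref{sec:euler}.
\end{proof}

\end{document}
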